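# Global Hopf Bifurcation of Relative Periodic Solutions for Compact Symmetry Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hopf bifurcation from relative equilibria of functional differential equations that are equivariant under an arbitrary compact Lie group. We attach a rational index to each isolated Hopf point and prove that the indices on a compact branch of relative periodic solutions add up to zero. This gives the Alexander–Yorke alternative for such branches. We then give a condition on crossing numbers that guarantees bifurcation with a prescribed symmetry. For relative equilibria with finite isotropy, no weaker condition on crossing numbers suffices. As an illustration, we consider a ring of mode-locked lasers.

## 1. Introduction

In a system with continuous symmetry, a rotating wave can lose stability and give rise to a modulated wave. Modulo the group, this is a Hopf bifurcation: a *relative periodic solution* branches off a *relative equilibrium*. Two questions arise. Which symmetries must appear among the new solutions, and how far can their branches be continued?

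The local theory for ordinary differential equations (ODEs) is due to Krupa [17]; see [10, 22] for noncompact groups and parabolic equations. For functional differential equations (FDEs), Balanov, Kravetc, Krawcewicz and Rachinskii [1] treated the group $\Gamma\times S^1$ with $\Gamma$ finite. Their main theorem gives local branches under three restrictions. The prescribed orbit type is maximal, all isotypical crossing numbers related to it have the same sign, and the zero characteristic root is simple.

More is known for bifurcation from an *equilibrium*. The global alternative of Alexander and Yorke [2] was derived from the Fuller index in [8] and has many equivariant versions [3, 9, 16, 21]. Crossing numbers in fixed point spaces are used in [4, 14], and recently by Ghanem [12]. These results concern periodic solutions, whose drift along the group is not an unknown. Equivariant Fuller indices for flows on manifolds were constructed by Wruck [20]. We know of no earlier global Hopf theorem for relative periodic solutions in the generality considered here.

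We extend the main theorem of [1] as follows.

* The group is any compact Lie group. Resonances between the drift and the Hopf frequency are allowed.
* The branches are global and satisfy a sum formula (Theorem 3.3). Nothing is assumed about the isotropy of the relative periodic solutions along them.
* The maximality and sign conditions are removed, and zero roots are restricted only in one fixed point space (Theorem 3.4).
* For finite isotropy, which includes the whole setting of [1], the resulting condition on crossing numbers is optimal (Theorem 3.5).

We borrow Fuller's device of counting modulo a large prime [11] and the classical approximation of a delay by a chain of ODEs [19]. The main new difficulty is that the dimension of the group orbits can drop along a branch. We handle it by converting the problem to a vector field and applying the Łojasiewicz inequality. Theorem 3.5 is in the spirit of Ize's converse theorem [15], but here the nonlinearity has to be an autonomous equivariant vector field.

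Section 2 fixes notation. Section 3 states and proves the three theorems. Section 4 applies the global result to the laser model of [1].

## 2. Equivariant Notation

Throughout, $G$ is a compact Lie group, and its Lie algebra $\mathfrak g$ carries an invariant inner product. Subgroups are closed. We write $K^\circ$ for the identity component, $N(K)$ for the normalizer, $W(K)=N(K)/K$ for the Weyl group, and $Z_H(\cdot)$ for a centralizer in $H$.

The graph $H^\varphi$ of a character $\varphi:H\to S^1$ is a *twisted subgroup*. For an $H$-representation $E$, complexified if it is real, put
$$E_\varphi=\{v: hv=\varphi(h)v\ \text{ for all } h\in H\},\qquad E_{h,\chi}=\{v:hv=\chi v\}.$$

We use the slice theorem and the following facts [6, 7].

* The product of a compact $G$-manifold and a representation has finitely many orbit types.
* The map $Z_G(K)^\circ\to W(K)^\circ$ is onto.
* Every element of $G$ is conjugate into one of finitely many abelian subgroups.
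* Every subgroup $H$ is an isotropy group in some $G$-representation, and every $H$-representation occurs in the restriction of a $G$-representation.

## 3. $G$-Symmetric Systems of FDEs

### 3.1. Setting of the problem

Let $V$ be a finite-dimensional orthogonal $G$-representation, $r>0$ and $C=C([-r,0];V)$. We consider solutions $x:\mathbb R\to V$ of
$$\dot x(t)=f(\alpha,x_t),\qquad x_t(\theta)=x(t+\theta),\tag{1}$$
under the following assumption.

**(A0)** The map $f:\mathbb R\times C\to V$ is $C^1$ and $G$-equivariant.

The derivative of $f$ in its second argument is denoted by $Df$.

**Relative equilibria.** A solution is a *relative equilibrium* if $x(t)=e^{t\xi}\bar x$ for some $\xi\in\mathfrak g$. Equivalently, $x(\cdot+s)\in Gx$ for all $s$; to see this, take the Lie algebra of the closed group $\{(g,s):x(\cdot+s)=gx\}$. Hence locally uniform limits of relative equilibria are relative equilibria.

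Let $H$ be the isotropy group of the function $x$, let $\mathfrak h$ be its Lie algebra, and put $\mathfrak m=\mathfrak h^\perp$. There is a unique choice of $\xi$ in $\mathfrak m$, called the *velocity*. By uniqueness, it is fixed by $H$. By analyticity of $x$, the map $\mu\mapsto\mu x|_I$ is injective on $\mathfrak m$ for every nondegenerate interval $I$.

**Characteristic functions.** The substitution $y=e^{t\xi}w$ turns the linearization $\dot y=Df(\alpha,x_t)y_t$ into an autonomous $H$-equivariant equation with characteristic matrix
$$\Delta(\lambda)v=(\lambda+\xi)v-Df(\alpha,x_0)\big[e^{(\lambda+\xi)\,\cdot}\,v\big].$$
The initial segments of its solutions $w=e^{-t\xi}\mu x$, $\mu\in\mathfrak m$, form an invariant subspace $Y\simeq\mathfrak m$ of $C$. The generator of the solution semigroup acts on $Y$ as $-\operatorname{ad}\xi$. For a character $\varphi$ of a subgroup of $H$, put
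$$P_\varphi(\lambda)=\frac{\det\big(\Delta(\lambda)|V_\varphi\big)}{\det\big(\lambda+\operatorname{ad}\xi\,|\,\mathfrak m_\varphi\big)},\tag{2}$$
and define $P_{h,\chi}$ in the same way.

The order of a root of a characteristic determinant equals its algebraic multiplicity as an eigenvalue of the generator [13]. Therefore $P_\varphi$ is entire, and its roots are the eigenvalues on $(C/Y)_\varphi$. If $\psi$ extends $\varphi$ to a larger subgroup, then $P_\psi$ divides $P_\varphi$. The imaginary roots are bounded in terms of $\|\xi\|$ and $\|Df(\alpha,x_0)\|$.

**Continuation of a relative equilibrium.** Relative equilibria correspond to zeros of
$$\Phi(\alpha,\xi,v)=\xi v-f(\alpha,e^{\xi\,\cdot}v).$$
Let $x=e^{t\xi}\bar x$ be one, at $\alpha=\alpha_o$. Let $\Sigma$ be the orthogonal complement of $\{([\mu,\xi],\mu\bar x):\mu\in\mathfrak m\}$ in $\mathfrak m\oplus V$. As an $H$-representation, $\Sigma\simeq V$.

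**Lemma 3.1.** *Let $H_1\le H$, and suppose that the function (2) for the trivial character of $H_1$ does not vanish at $0$. Then $D\Phi:\Sigma^{H_1}\to V^{H_1}$ is invertible. The nearby zeros of $\Phi$ in $(\xi,\bar x)+\Sigma^{H_1}$ form a $C^1$ curve $(\xi(\alpha),\bar x(\alpha))$. The corresponding relative equilibria $x^\alpha$ have isotropy $H$.*

*Proof.* Let $(\eta,v)\in\Sigma^{H_1}$ lie in the kernel. Then
$$y=\partial_\varepsilon|_{\varepsilon=0}\,e^{t(\xi+\varepsilon\eta)}(\bar x+\varepsilon v)$$
solves the linearized equation, and $\dot y-\xi y=\eta x$. So, for $w=e^{-t\xi}y$, the generator maps $w_0$ into $Y$. By hypothesis $w_0\in Y$, that is, $y=\mu x$. Thus $(\eta,v)=([\mu,\xi],\mu\bar x)$, and this vector lies in $\Sigma$ only if it is zero.

The implicit function theorem gives the curve. The same argument applies to $H$, so the curve is $H$-fixed by uniqueness. By the slice theorem its isotropy is exactly $H$. ∎

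Along this curve we write $P_\varphi(\alpha,\lambda)$. It is continuous by Cauchy's formula. Suppose that it has no imaginary roots near $i\beta$ for $\alpha\ne\alpha_o$ close to $\alpha_o$. The *crossing number* $\mathfrak t_\varphi(\beta)$ is the number of roots near $i\beta$ with positive real part for $\alpha>\alpha_o$, minus the same number for $\alpha<\alpha_o$. (The sign is opposite to that in [1].) We define $\mathfrak t_{h,\chi}(\beta)$ likewise.

### 3.2. Global bifurcation from a relative equilibrium

**Branches and centers.** Consider the space
$$\mathcal Y=\{(\alpha,p,g,x):\ \alpha\in\mathbb R,\ p>0,\ g\in G,\ x\in C(\mathbb R;V),\ x(t+p)=gx(t)\},$$
with locally uniform convergence in $x$. The group acts by $\gamma(\alpha,p,g,x)=(\alpha,p,\gamma g\gamma^{-1},\gamma x)$. As in [2], the period $p$ need not be minimal.

A point of $\mathcal Y$ is a *solution* if $x$ solves (1). It is *trivial* if $x$ is a relative equilibrium, and *relative periodic* otherwise. Let $\mathcal S$ be the closure of the set of relative periodic solutions. A *branch* is a connected component of $\mathcal S/G$.

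A trivial solution has the form $c=(\alpha_o,p_o,e^{p_o\xi}h,x)$ with $h\in H$. We call it *critical* if $P_{h,\chi}(\lambda)=0$ for some $\lambda$ and $\chi$ with $e^{\lambda p_o}=\chi$. If $P_{h,1}(0)\neq0$, Lemma 3.1 embeds $c$ in the family
$$c(\alpha,p)=(\alpha,p,e^{p\xi(\alpha)}h,x^\alpha).$$

**Definition 3.2.** A critical trivial solution $c$ is an *isolated center* if $Z_H(h)$ is finite, $P_{h,1}(0)\ne0$, and $c(\alpha,p)$ is not critical for $(\alpha,p)\neq(\alpha_o,p_o)$ close to $(\alpha_o,p_o)$. Its *index* is
$$\operatorname{ind}(c)=\frac{\operatorname{sign}P_{h,1}(0)}{|Z_H(h)|}\ \sum_{\nu>0}\frac1\nu\ \mathfrak t_{h,\,e^{2\pi i\nu}}\Big(\frac{2\pi\nu}{p_o}\Big)\in\mathbb Q .\tag{3}$$
Here $\nu$ runs over the positive multiples of $1/\operatorname{ord}(h)$. Only finitely many terms are nonzero.

**Theorem 3.3.** *Assume (A0).*

*(i) Every isolated center of nonzero index belongs to $\mathcal S$.*

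*(ii) If a branch is compact and all its trivial solutions are isolated centers, then these form finitely many orbits $Gc_1,\dots,Gc_s$, and*
$$\operatorname{ind}(c_1)+\dots+\operatorname{ind}(c_s)=0 .$$

*In particular, the branch through an isolated center $c$ of nonzero index is noncompact or contains a trivial solution outside $Gc$. If $f$ and $Df$ are bounded on bounded sets, then $|\alpha|+p+\|x\|_\infty$ is unbounded on every noncompact branch.*

**Symmetries of the branches.** For $K\le G$, equation (1) restricts to a $W(K)$-equivariant equation in $V^K$. Denote its set $\mathcal S$ by $\mathcal S^K$.

Fix a relative equilibrium $x$ at $\alpha_o$ with isotropy $H$, and a number $\beta_o>0$. Fix also a subgroup $H_1\le H$ and a character $\varphi$ of $H_1$ whose image has finite order $m$. Put $K=\ker\varphi$, choose $h\in H_1$ with $\varphi(h)=e^{2\pi i/m}$, and set
$$c[\varphi,\beta_o]=(\alpha_o,p_o,e^{p_o\xi}h,x),\qquad p_o=\frac{2\pi}{m\beta_o}.$$
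We say that *relative periodic solutions with symmetry at least $H_1^\varphi$ and limit frequency $\beta_o$ bifurcate from $x$* if $c[\varphi,\beta_o]\in\mathcal S^K$. We assume:

**(A1)** $P_{\varphi^0}(\alpha_o,0)\ne0$, where $\varphi^0$ is the trivial character of $H_1$.

**(A2)** For each $k\ge1$ and all $\alpha\ne\alpha_o$ close to $\alpha_o$, the function $P_{\varphi^k}(\alpha,\cdot)$ has no imaginary roots near $ik\beta_o$.

The decisive condition is the following.

**(∗)** There are $k\geq1$, a subgroup $H_1\le H_2\le H$ and a character $\psi$ of $H_2$ extending $\varphi^k$ such that $\mathfrak t_\psi(k\beta_o)\ne0$.

**Theorem 3.4.** *Assume (A0)–(A2) and (∗). Choose $(k,H_2,\psi)$ in (∗) with the largest $k$ and then with the largest $\dim H_2$. Put $K_2=\ker\psi$.*

*(i) Suppose $\psi$ has finite image, as is always the case for finite $H$. Then $c[\psi,k\beta_o]$ is an isolated center of nonzero index for the equation in $V^{K_2}$, so it lies on a global branch as in Theorem 3.3. Moreover, $c[\varphi,\beta_o]\in\mathcal S^K$.*

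*(ii) If $\psi$ is onto $S^1$, then a continuum of relative equilibria in $V^{K_2}$, not lying in the orbits $Gx^\alpha$, bifurcates from $x$.*

Case (ii) cannot be omitted. The $S^1$-equivariant equation $\dot z=(\alpha+i-|z|^2)z$ has a Hopf bifurcation at $z=0$, but all its solutions in $\mathcal Y$ are trivial.

The next theorem shows that, for finite $H$, any crossing numbers that violate (∗) occur in a system without the corresponding bifurcation.

**Theorem 3.5.** *Let $H\le G$ be finite, let $\xi\in\mathfrak g^H$, and take $H_1,\varphi,\beta_o$ as above. Let $E_k^\pm$, $1\le k\le k_o$, be unitary $H$-representations such that $\dim(E_k^+)_\psi=\dim(E_k^-)_\psi$ whenever $\psi$ extends $\varphi^k$ to a subgroup of $H$. Then there is a $C^\infty$ family of $G$-equivariant ODEs with a relative equilibrium of isotropy $H$ and velocity $\xi$ such that:*

*(i) its eigenvalues modulo $Y$ are $ik\beta_o\pm\alpha$ with eigenspaces $E_k^\pm$, their conjugates, and possibly $-1$;*

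*(ii) $c[\varphi,\beta_o]\notin\mathcal S^K$, where $\alpha_o=0$.*

**Remark 3.6.** In [1], $G=\Gamma\times S^1$ and $H$ is finite. Conditions (A3) and (A5) of that paper imply (A1) and (A2). Let $t_j$ be the crossing number of the irreducible representation $\mathcal U_j$. Then
$$\mathfrak t_\varphi(\beta_o)=\sum_jt_j\dim(\mathcal U_j)_\varphi .$$
The hypotheses of the main theorem of [1] make the terms of this sum all of one sign and not all zero. So (∗) holds with $k=1$ and $\psi=\varphi$. The conjugate branches are obtained by applying $H$.

For example, let $H=D_8$, and let only $\mathcal U_1$ and $\mathcal U_3$ cross, both at $i\beta_o$. The character defining $D_2^d$ in [1] has no proper extension, because it equals $-1$ on a commutator of each larger subgroup. Thus the crossing numbers force the symmetry $D_2^d$ exactly when $t_1+t_3\ne0$. The theorem of [1] covers only $t_1t_3\ge0$.

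### 3.3. Proof of Theorem 3.3

The proof has eight steps. Steps (a)–(d) reduce the problem to an ODE. Steps (e)–(h) prove the sum formula modulo a large prime.

*(a) A lower bound for periods.* The following is a relative version of Yorke's estimate [23].

**Lemma 3.7.** *There is $\kappa=\kappa(G,V)>0$ with the following property. If $(\alpha,p,g,x)$ is relative periodic and $f(\alpha,\cdot)$ is $\ell$-Lipschitz on $\{\gamma x_t:\gamma\in G,\ t\in\mathbb R\}$, then $p\ell\ge\kappa$.*

*Proof.* Up to conjugacy, $g$ lies in one of finitely many abelian subgroups $T$. For each set $J$ of weights of $T$ on $V$, the image of $T$ in $(S^1)^J$ is a closed subgroup. The elements of this image near the identity therefore have their principal logarithms in its Lie algebra. Hence there is $\theta_o\in(0,\pi)$, independent of $g$, and $\eta\in\mathfrak g$ commuting with $g$, such that $\eta$ acts as $i\theta$ on $V_{g,e^{i\theta}}$ whenever $|\theta|<\theta_o$.

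The component of $x$ in $V_{g,e^{i\theta}}$ has frequencies in $(\theta+2\pi\mathbb Z)/p$. So $y=x(\cdot+s)-e^{s\eta/p}x$ has no frequency of modulus less than $\theta_o/p$. For such functions, Bohr's inequality [5] states that
$$\|y\|_\infty\le\frac{\pi p}{2\theta_o}\|\dot y\|_\infty .$$
Since $y$ is a difference of two solutions, $\|\dot y\|_\infty\le\ell\|y\|_\infty$. If $p\ell<2\theta_o/\pi$, then $y=0$ for every $s$, and $x$ is a relative equilibrium. ∎

This lemma and the Arzelà–Ascoli theorem prove the last sentence of Theorem 3.3.

*(b) Approximation by ODEs.* For odd $n$, let $e_0,\dots,e_n$ be the piecewise linear hat functions on $[-r,0]$ with nodes $-jr/n$. On $U=V^{n+1}$, consider the equivariant $C^1$ system
$$\dot u^0=f\Big(\alpha,\sum_j e_ju^j\Big),\qquad \dot u^j=\frac nr\,(u^{j-1}-u^j),\quad 1\le j\le n .\tag{4}$$
A solution bounded on $\mathbb R$ is determined by $x=u^0$. Indeed, $u^j$ is the convolution of $x$ with a gamma distribution of mean $jr/n$ and variance at most $r^2/n$. Thus (4) becomes
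$$\dot x(t)=f(\alpha,J_n^tx),\tag{$1_n$}$$
with $J_n^t$ linear. Its solutions in $\mathcal Y$ correspond homeomorphically to the quadruples $(\alpha,p,g,u)$ with $\Psi_p(u)=gu$, where $\Psi$ is the flow of (4). This correspondence preserves triviality and isotropy.

By Chebyshev's inequality, if $y_n\to y$ locally uniformly and $|y_n(t)|\le\mathrm{const}\,(1+|t|)$, then
$$J_n^ty_n\to y_t\quad\text{locally uniformly in }t.\tag{5}$$

For a complex matrix $b$, put $\Pi_n(b)=\sum_je_j\,(1+rb/n)^{-j}$. Then $\Pi_n(b)\to e^{b\,\cdot}$ locally uniformly in $b$, and hence together with the derivatives in $b$. Relative equilibria of $(1_n)$ are the zeros of $\Phi_n=\xi v-f(\alpha,\Pi_n(\xi)v)$, and $\Phi_n\to\Phi$ locally in $C^1$. So the curve of Lemma 3.1 persists for large $n$, with the same isotropy $H$.

Let $\bar u\in U$ be the initial value of such a relative equilibrium and $\xi$ its velocity. Let $\hat A$ be the Jacobian of (4) at $\bar u$, minus $\xi$. It acts on $\mathfrak m\bar u$ as $-\operatorname{ad}\xi$, and it induces an operator $A$ on $U/\mathfrak m\bar u\simeq S:=(\mathfrak m\bar u)^\perp$. Eliminating $u^1,\dots,u^n$ gives
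$$\det(\lambda-A\,|\,S_{h,\chi})=P^n_{h,\chi}(\lambda)\,\det\big(\lambda+\xi+n/r\,|\,V_{h,\chi}\big)^n .\tag{6}$$
Here $P^n$ is defined by (2) with $\Pi_n$ in place of the exponentials.

By (6), $P^n$ is holomorphic for $\operatorname{Re}\lambda>-n/r$. By Cauchy's formula, $P^n\to P$ locally uniformly in $(\alpha,\lambda)$. The imaginary roots of $P^n$ are bounded uniformly in $n$, because $\|\Pi_n(b)\|\le1$ for skew-Hermitian $b$.

*(c) Solutions near a trivial one.*

**Lemma 3.8.** *Let $c=(\alpha,p,g,x)$, $g=e^{p\xi}h$, be a trivial solution of (1) with $Z_H(h)$ finite. Let $c_n=(\alpha_n,p_n,g_n,x_n)\to c$ be solutions of $(1_n)$, $n\to\infty$.*

*(i) If the $c_n$ are relative periodic, then $c$ is critical.*

*(ii) Let $P_{h,1}(0)\ne0$. If the $c_n$ are trivial, and $c_n'\to c$ are trivial solutions of $(1_n)$ with the same $(\alpha_n,p_n)$, then $c_n'\in Gc_n$ for large $n$.*

*The same statements hold for sequences of solutions of (1).*

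*Proof.* Define $\xi_n\in\mathfrak g$ by the conditions
$$y_n:=\dot x_n-\xi_nx_n\perp\mathfrak mx\ \text{ in }L^2(0,p),\qquad \delta_n:=\xi_n-\operatorname{Ad}_{g_n}^{-1}\xi_n\in\mathfrak m .$$
This is a square linear system. Its limit is nonsingular, since a solution of the homogeneous limit system lies in $\mathfrak h$ and is fixed by $h$. Hence $\xi_n$ is uniquely defined for large $n$, and $\xi_n\to\xi$.

(i) The function $y_n$ solves the linearization of $(1_n)$ along $x_n$, and
$$g_n^{-1}y_n(\cdot+p_n)-y_n=\delta_nx_n .$$
Put $\varepsilon_n=\max_{[0,3p]}|y_n|$. Since $\delta_n\in\mathfrak m$, this identity gives first $|\delta_n|\le\mathrm{const}\,\varepsilon_n$ and then $|y_n(t)|\le\mathrm{const}\,\varepsilon_n(1+|t|)$. As $c_n$ is not trivial, $\varepsilon_n>0$.

By the Arzelà–Ascoli theorem and (5), a subsequence of $y_n/\varepsilon_n$ converges to a solution $y$ of the linearization along $x$. This solution does not vanish identically on $[0,3p]$, is orthogonal to $\mathfrak mx$, and satisfies $g^{-1}y(\cdot+p)-y\in\mathfrak mx$. For $w=e^{-t\xi}y$, it follows that $w_0\notin Y$ and $w_p-hw_0\in Y$.

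Thus, for some $\chi$, the time-$p$ map on $(C/Y)_{h,\chi}$ has the eigenvalue $\chi$. By the spectral mapping theorem for the point spectrum, $c$ is critical.

(ii) The velocity of $x_n$ solves the linear system above, so it equals $\xi_n$. The elements $h_n=e^{-p_n\xi_n}g_n$ fix $(\xi_n,x_n(0))$ and tend to $h$. After applying group elements tending to $1$, we may assume that $(\xi_n,x_n(0))$ lies in the slice $(\xi,\bar x)+(\mathfrak h\oplus\Sigma)$. Then $h_n\in H$.

The conjugacy class of $h$ is open in $H$, so we may also assume $h_n=h$. Since $h$ fixes no nonzero vector of $\mathfrak h$, the point $(\xi_n,x_n(0))$ lies in $(\xi,\bar x)+\Sigma^h$. There, $\Phi_n(\alpha_n,\cdot)$ has only one zero near $(\xi,\bar x)$, by Lemma 3.1. The same applies to $c'_n$.

For solutions of (1), replace $J_n^tx$ by $x_t$ throughout. ∎

*(d) Isolation.* Let $\mathcal C\subset\mathcal Y$ be either the preimage of a branch as in Theorem 3.3(ii), or the orbit of an isolated center outside $\mathcal S$. It suffices to show that the indices of the centers in $\mathcal C$ add up to zero. By Lemma 3.8 and compactness, these centers form finitely many orbits $Gc_i$.

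Choose small closed rectangles $\mathcal D_i$ around their parameters $(\alpha_i,p_i)$. We require that the sets
$$\mathcal B_i=G\{c_i(\alpha,p):(\alpha,p)\in\mathcal D_i\}$$
be disjoint and that $Gc_i$ be the only critical orbit in $\mathcal B_i$. Let $\mathcal B_i^n$ be the corresponding sets for $(1_n)$.

The space $\mathcal S/G$ is locally compact, because $f$ is bounded near compact sets. A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. Using also Lemma 3.8(ii) and (5), we find an invariant open set $\mathcal U\supset\mathcal C$ such that:

* $\partial\mathcal U\cap\mathcal S=\emptyset$;
* every trivial solution of (1) in $\overline{\mathcal U}$ lies in some $\mathcal B_i$, over $\operatorname{int}\mathcal D_i$;
* $\alpha$, $p$, $1/p$, $\|x\|_\infty$ and $\sup_t|f(\alpha,J^t_nx)|$ are bounded on $\overline{\mathcal U}$, uniformly for large $n$.

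Every sequence of solutions of $(1_n)$ in $\overline{\mathcal U}$, with $n\to\infty$, now has a subsequence converging to a solution of (1). Hence the following hold for large $n$.

1. Every trivial solution of $(1_n)$ in $\overline{\mathcal U}$ lies in some $\mathcal B_i^n$, over $\operatorname{int}\mathcal D_i$. This follows from Lemma 3.8(ii).
2. No relative periodic solution of $(1_n)$ lies on $\partial\mathcal U$. A limit of such solutions would be trivial, hence critical by Lemma 3.8(i), and so would lie in some $Gc_i\subset\mathcal U$.
3. The critical points of $\mathcal B_i^n$ lie in $\mathcal U$, because $P^n\to P$.

For one center $c_i$, let $w(\nu)$ be the winding number along $\partial\mathcal D_i$ of
$$(\alpha,p)\mapsto\det\big(2\pi i\nu/p-A(\alpha)\,|\,S_{h,e^{2\pi i\nu}}\big).$$
Then $w(-\nu)=-w(\nu)$, and $w(\nu)=0$ for $|\nu|$ beyond a bound independent of $n$. By (6), for large $n$ we may compute $w(\nu)$ from $P$. The argument principle then gives
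$$w(\nu)=\mathfrak t_{h,e^{2\pi i\nu}}(2\pi\nu/p_i)\quad(\nu>0).\tag{7}$$
Also by (6),
$$\operatorname{sign}\det(-A|S^h)=\operatorname{sign}P_{h,1}(0).\tag{8}$$

Fix such an $n$. Let $\mathcal Z$ be the union of the sets $\mathcal B_i^n$ and of all solutions of $(1_n)$ in $\overline{\mathcal U}$. It is compact and invariant under $G$ and under time shifts. Its part outside $\bigcup\mathcal B_i^n$ consists of relative periodic solutions and is open in the set of all solutions of $(1_n)$.

*(e) Multiple shooting.* Let $q$ be a large prime congruent to $1$ modulo the orders of the elements $h$ of all the centers $c_i$. There are infinitely many such primes. Put $\tau=p/q$ and $Q=G^q\times U^q$, with indices in $\mathbb Z_q$. The group $\mathcal G=G^q\rtimes\mathbb Z_q$ acts on $Q$ by cyclic shifts and by
$$(g_j,u_j)\mapsto(\gamma_jg_j\gamma_{j-1}^{-1},\ \gamma_ju_j).$$
On the open subset of $\mathbb R\times(0,\infty)\times Q$ where the flow exists, define the equivariant map
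$$F_j=u_j-g_j\Psi_\tau(u_{j-1}).$$

A zero of $F$ gives the solution $(\alpha,p,(g_q\cdots g_1)^{-1},u_0)$. This identifies $F^{-1}(0)/G^q$ with the solutions modulo $G$. The cyclic shift becomes the time shift by $\tau$. So the preimage $\widetilde{\mathcal Z}\subset F^{-1}(0)$ of $\mathcal Z$ is compact and $\mathcal G$-invariant.

Trivialize $TG$ by right translations. The tangent space to a $\mathcal G$-orbit consists of the vectors $((1-O)\zeta,R\zeta)$ with $\zeta\in\mathfrak g^q$, where
$$(O\zeta)_j=\operatorname{Ad}_{g_j}\zeta_{j-1},\qquad(R\zeta)_j=\zeta_ju_j .$$
Define a two-parameter family of equivariant $C^1$ vector fields on $Q$ by
$$X=(-R^*F,\ F).$$
Then
$$X\text{ is tangent to the orbit}\iff F=0 .\tag{9}$$
Indeed, suppose $F=R\zeta$ and $-R^*F=(1-O)\zeta$. Since $O$ is orthogonal, $-|F|^2=\langle(1-O)\zeta,\zeta\rangle\ge0$.

*(f) An index modulo $q$.* Let $\Omega$ be the open set of points in the domain of $F$ whose isotropy is finite and contained in $G^q$. Normalizing $g_1=\dots=g_{q-1}=1$ shows that each such isotropy group is isomorphic to an isotropy group of $G$ on $G\times U^{\dim U}$. Their orders are therefore bounded independently of $q$, and we may assume that they are less than $q$.

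Let $\mathcal N\to\Omega$ be the quotient of $TQ$ by the orbit directions. It has rank $d=q\dim U$, and its determinant bundle is $\det U^q$. The group $\mathcal G$ acts trivially on $\det U^q$, because $n+1$ is even and $q$ is odd. Thus $\mathcal N$ is equivariantly oriented, and $\Omega/\mathcal G$ is an oriented orbifold of dimension $d+2$.

We use coefficients in $\mathbb F_q$. All isotropy orders are invertible in $\mathbb F_q$, so the equivariant cohomology of invariant open subsets of $\Omega$ is the cohomology of their orbit spaces. We weight the fundamental class of each component of $\Omega/\mathcal G$ by the inverse order of its generic isotropy. Let $\mathfrak c\in H^1(\Omega/\mathcal G)$ be the class of the $\mathbb Z_q$-covering $\Omega/G^q\to\Omega/\mathcal G$.

Let $\sigma$ be a continuous equivariant section of $\mathcal N\oplus\mathbb R$ over an invariant open subset of $\Omega$, with compact zero set. Pulling back the Thom class gives $e(\sigma)\in H_c^{d+1}(\Omega/\mathcal G)$. Put
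$$I(\sigma)=\langle\mathfrak c\cup e(\sigma),[\Omega/\mathcal G]\rangle\in\mathbb F_q .$$
This number is additive and vanishes when there are no zeros. It is invariant under homotopies with compact zero set. On a slice with group $\Gamma'\times\mathbb Z_q$, where $|\Gamma'|<q$, it equals $|\Gamma'|^{-1}$ times the corresponding number for the group $\mathbb Z_q$ alone.

*(g) The contribution of a center.* Fix $i$. Identify the spaces $S=S(\alpha)$ with one another by continuously varying $H$-isometries. Introduce coordinates $\eta\in\mathfrak m^q$ and $z\in S^q$ by
$$g_j=e^{\eta_j}h^{-1}e^{-\tau\xi},\qquad u_j=\bar u+z_j .$$
Since $h^q=h$, the points $\eta=z=0$ represent $\mathcal B_i^n$.

An element of $G^q$ fixes such a point exactly when $\gamma_j\in H$ and $\gamma_j=h^{-1}\gamma_{j-1}h$ for all $j$. Then $\gamma_0$ commutes with $h^q=h$, so the isotropy is $Z_H(h)\times\mathbb Z_q$. On $\mathfrak h^q$ we have $O^q=\operatorname{Ad}_h^{-1}$, so $1-O$ is invertible there. Hence $(\eta,z)$ are coordinates on a slice.

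In these coordinates,
$$F_j=z_j-h^{-1}e^{\tau\hat A}z_{j-1}-\eta_j\bar u+o(|\eta|+|z|).$$
The linear part has the form $Bz-R(\eta-Lz)$, where $L:S^q\to\mathfrak m^q$ is linear and
$$(Bz)_j=z_j-h^{-1}e^{\tau A}z_{j-1}.$$
Modulo the orbit directions, therefore,
$$X=\big(M(\eta-Lz),\ Bz\big)+o(|\eta|+|z|),\qquad M=R^*R+1-O .\tag{10}$$
Here $\langle M\eta,\eta\rangle>0$ for all nonzero $\eta\in\mathfrak m^q$.

The operator $B$ is invertible exactly at the noncritical points. Put $\omega=e^{2\pi i/q}$. Under $\mathbb Z_q$, the operator $B$ splits into a real block $B_0$ and complex blocks $B_l$, $1\le l<q/2$, where
$$B_l=1-\omega^{-l}h^{-1}e^{\tau A}.$$
For large $q$, the block $B_0$ is close to $1-h^{-1}$ on $(S^h)^\perp$, and $B_0/\tau$ is close to $-A$ on $S^h$. So $B_0$ is invertible over $\mathcal D_i$, and $\operatorname{sign}\det B_0=\operatorname{sign}P_{h,1}(0)$ by (8).

Let $a=|(\eta,z)|$, and let $\mathcal T_i$ be the $\mathcal G$-saturation of $\{(\alpha,p)\in\mathcal D_i,\ a\le\delta\}$. For small $\delta$, these tubes are disjoint. By (10) and property 3 of step (d), all zeros of $F$ in them belong to $\widetilde{\mathcal Z}$.

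Let $I_i$ be the index of $(X,a-\delta/2)$ in $\mathcal T_i$. For small $\delta$, we can remove the remainder in (10) by a linear homotopy, and then deform $M$ to $1$ and $L$ to $0$. These homotopies have no zeros over $\partial\mathcal D_i$ and none at $\mathbb Z_q$-fixed points.

We now keep only the $\mathbb Z_q$-symmetry, which introduces the factor $|Z_H(h)|^{-1}$. The determinant identifies $\pi_1GL(\mathbb C)$ with $\mathbb Z$. So each $B_l$ can be deformed, staying invertible over $\partial\mathcal D_i$, to $\operatorname{diag}(b_l,1,\dots,1)$. We choose the functions $b_l:\mathcal D_i\to\mathbb C$ with nondegenerate zeros, distinct for different $l$.

Each zero of $b_l$ gives one transverse circle of zeros in a complex line of weight $l$. Rotation of this circle by $2\pi/q$ is the action of $l^{-1}\in\mathbb Z_q$. Thus $\mathfrak c$ takes the value $l^{-1}$ on the quotient circle, and
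$$I_i=\pm\frac{\operatorname{sign}\det B_0}{|Z_H(h)|}\sum_{1\le l<q/2}l^{-1}\operatorname{wind}_{\partial\mathcal D_i}\det B_l .$$
The sign $\pm$ comes from orientation conventions and does not depend on $i$.

On $S_{h,\chi}$, write $\omega^l\chi=e^{2\pi i\nu/q}$, where $\nu$ is a multiple of $1/\operatorname{ord}(h)$ and $|\nu|\le q/2$. Raising this equality to the powers $q$ and $\operatorname{ord}(h)$ gives $\chi=e^{2\pi i\nu}$ and $l=\nu$ in $\mathbb F_q$. On this subspace,
$$B_l=1-e^{b},\qquad b=(pA-2\pi i\nu)/q .$$
For large $q$ we have $\|b\|<2\pi$, so the matrix function $(e^b-1)/b$ is invertible over $\mathcal D_i$. The subspace therefore contributes $w(\nu)$ to the winding number.

For large $q$, exactly one member of each pair $\pm\nu$ with $w(\nu)\neq0$ occurs in the sum. Since $w(\nu)/\nu$ is even in $\nu$, formula (7) yields
$$I_i=\pm\operatorname{ind}(c_i)\quad\text{in }\mathbb F_q .\tag{11}$$

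*(h) Removal of infinite isotropy.* Put $a=\delta$ on $\widetilde{\mathcal Z}\setminus\bigcup\mathcal T_i$. By property 1 of step (d) and (10), $a$ is continuous on $\widetilde{\mathcal Z}\cup\bigcup\mathcal T_i$. Extend it to a continuous invariant function.

The compact set $\mathcal Z'=\widetilde{\mathcal Z}\cap\{a\ge\delta/2\}$ represents only relative periodic solutions. For large $q$, Lemma 3.7 applied to (4) shows that $\tau$ is not a relative period of any of them. So $\mathcal Z'$ has an invariant open neighborhood $\mathcal O$, with compact closure in the domain of $F$, such that:

* $F^{-1}(0)\cap\overline{\mathcal O}\subset\widetilde{\mathcal Z}$;
* at no point of $\overline{\mathcal O}$ do all the $u_j$ lie on one $G$-orbit.

All isotropy groups on $\overline{\mathcal O}$ then lie in $G^q$, but some may be infinite.

Let $\rho$ be the Gram determinant of the vector fields on $Q$ generated by an orthonormal basis of $\mathfrak g^q$. It is invariant and real analytic, and $\overline{\mathcal O}\cap\Omega=\overline{\mathcal O}\cap\{\rho>0\}$. The flow of $X$ preserves these vector fields and distorts volumes by a factor $e^{O(t)}$. Hence
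$$|d\rho(X)|\le\mathrm{const}\cdot\rho\quad\text{on }\overline{\mathcal O}.\tag{12}$$
By the Łojasiewicz gradient inequality [18], there are $\vartheta<1$ and $\rho_o>0$ such that
$$|\nabla\rho|\ge\rho^{\vartheta}\quad\text{on }\overline{\mathcal O}\cap\{0<\rho\le\rho_o\}.\tag{13}$$
Decrease $\rho_o$ so that $\rho>\rho_o$ on the tubes. On $\{\rho>0\}$, put
$$X_\varepsilon=X+\varepsilon\max(\rho_o-\rho,0)\,\frac{\nabla\rho}{|\nabla\rho|},$$
where the added term is understood to be zero for $\rho\ge\rho_o$.

Let $\mathcal Z_\varepsilon$ be the set of points of $\overline{\mathcal O}\cap\{\rho>0,\ a\ge\delta/2\}$ at which $X_\varepsilon$ is tangent to the orbit. At these points $d\rho(X_\varepsilon)=0$. By (12) and (13), $\rho$ is bounded away from zero on $\mathcal Z_\varepsilon$ for each fixed $\varepsilon>0$. So $\mathcal Z_\varepsilon$ is a compact subset of $\Omega$.

Let $y$ be an accumulation point of the sets $\mathcal Z_\varepsilon$ as $\varepsilon\to0$. Then $X(y)$ annihilates every smooth invariant function on $Q$. The component of $X(y)$ normal to the orbit is fixed by $\mathcal G_y$. By the slice theorem it is the gradient at $y$ of such a function, so it vanishes. By (9), $y\in\mathcal Z'$.

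Therefore $\mathcal Z_\varepsilon\subset\mathcal O$ for small $\varepsilon$, and
$$(X_\varepsilon,\ a-s),\qquad\delta/2\le s\le2\delta,$$
is a homotopy with compact zero set in $\mathcal O\cap\Omega$. For $s=2\delta$ it has no zeros, because $a\le\delta$ on $\mathcal Z'$. For $s=\delta/2$ its zeros lie inside the tubes, where $X_\varepsilon=X$, and they are exactly the zeros counted in step (g). Hence $\sum_iI_i=0$.

By (11), the rational number $\sum_i\operatorname{ind}(c_i)$ vanishes modulo infinitely many primes. It is therefore zero. ∎

### 3.4. Proof of Theorem 3.4

The largest $k$ exists because the imaginary roots are bounded. We work in $V^{K_2}$ with the group $W(K_2)$. The isotropy of $x$ becomes $\bar H=(H\cap N(K_2))/K_2$, and $\mathfrak m$ becomes $\mathfrak m^{K_2}$. The functions $P_{\psi^j}$ are unchanged. Each of them divides $P_{\varphi^{jk}}$, so (A1) and (A2) hold for the pair $(\psi,k\beta_o)$.

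*(a) Finite image.* Let $\psi(H_2)$ have order $m_2$, and let $\psi(h_2)=e^{2\pi i/m_2}$. Suppose that $Z_{\bar H}(h_2)$ contains a circle. This circle and $h_2$ generate an abelian group, whose preimage $H_3\supset H_2$ has larger dimension than $H_2$. Then $P_\psi$ is a product of functions $P_{\psi'}$, with $\psi'$ extending $\psi$ to $H_3$. One of them has a nonzero crossing number at $k\beta_o$, contrary to the choice of $H_2$. So $Z_{\bar H}(h_2)$ is finite.

The eigenspaces of $h_2$ in $V^{K_2}$ are the spaces $V_{\psi^j}$. Conditions (A1) and (A2), and the discreteness of the roots at $\alpha_o$, show that $c_2=c[\psi,k\beta_o]$ is an isolated center. By (3),
$$\operatorname{ind}(c_2)=\pm\frac{m_2}{|Z_{\bar H}(h_2)|}\sum_{j\ge1}\frac1j\,\mathfrak t_{\psi^j}(jk\beta_o).$$
By the maximality of $k$, exactly the first term is nonzero. So Theorem 3.3 applies.

Since $\psi(h)=e^{2\pi ik/m}$, the number $l=km_2/m$ is an integer, and $h_2^l\in hK_2$. On the component of $c_2$ in $\mathcal S^{K_2}$ we have $g\in W(K_2)^\circ h_2$. Hence every solution $(\alpha,p,g,x')$ on it satisfies
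$$x'(t)\in V^K,\qquad x'(t+lp)=\gamma hx'(t)$$
for some $\gamma\in Z_G(K_2)^\circ\subset N(K)$. As the solution tends to $c_2$, we have $lp\to p_o$, and we can choose $\gamma\to e^{p_o\xi}$. Thus $c[\varphi,\beta_o]\in\mathcal S^K$.

*(b) Full image.* Now $T=H_2/K_2$ is a circle. Let $\zeta$ be its generator with $\psi(e^{s\zeta})=e^{is}$. For $(\alpha,\beta)$ near $(\alpha_o,k\beta_o)$, put $\xi_\beta=\xi(\alpha)+\beta\zeta$. Then $\Phi$ vanishes at $(\alpha,\xi_\beta,\bar x(\alpha))$.

The map $\iota\mu=([\mu,\xi_\beta],\mu\bar x(\alpha))$ embeds $\mathfrak m$ in $\mathfrak m\oplus V$, and $D\Phi\circ\iota=0$. Let $\Sigma_{\alpha,\beta}$ be the orthogonal complement of its image. Restricting $\Phi$ to $(\xi_\beta,\bar x(\alpha))+\Sigma_{\alpha,\beta}$ gives a two-parameter $T$-equivariant bifurcation problem.

On the $T$-fixed part, the linearization is invertible by Lemma 3.1. On the $\psi^j$-part with $j\ge1$, the map $(\eta,v)\mapsto(\eta,D\Phi(\eta,v))$ has determinant $\det(\Delta(ij\beta)|V_{\psi^j})$. In the splitting $\iota\mathfrak m\oplus\Sigma_{\alpha,\beta}$ it is triangular, with diagonal blocks $-(ij\beta+\operatorname{ad}\xi)$ and $D\Phi|\Sigma_{\alpha,\beta}$. So the determinant of the second block is $P_{\psi^j}(\alpha,ij\beta)$ times a continuous nonvanishing factor.

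Thus the linearization has three properties. It is invertible on the fixed space. It is invertible in a punctured neighborhood of $(\alpha_o,k\beta_o)$. Its determinant on one nontrivial isotypical component has nonzero winding number, namely $\pm\mathfrak t_\psi(k\beta_o)$. Under these conditions, the $S^1$-equivariant bifurcation theorem [3, 16] gives a continuum of nonzero solutions emanating from that point.

The pairs that generate a function in the orbit of $x^\alpha$ form a manifold with tangent space $\iota\mathfrak m\oplus\mathfrak h$ at $(\xi_\beta,\bar x(\alpha))$. This space is complementary to $\Sigma_{\alpha,\beta}$, so the small nonzero solutions do not lie in that orbit. Finally, the $K_2$-fixed part of $Gx^\alpha$ coincides with $W(K_2)x^\alpha$ near $x^\alpha$, since both have tangent space $\mathfrak m^{K_2}$. ∎

### 3.5. Proof of Theorem 3.5

*(a) An equivariant section.* Fix $k$. Put $E=E_k^+\oplus E_k^-$, and let $\Lambda=\pm1$ on $E^\pm_k$. For a unit vector $z$, the vectors $\Lambda z$ and $iz$ are orthonormal over $\mathbb R$. Their real orthogonal complements, taken modulo $S^1$, form an oriented $H$-bundle $\mathcal Q$ over $\mathbb P(E)$. Its rank equals the real dimension of $\mathbb P(E)$.

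The Euler number of $\mathcal Q$ is $\dim E_k^+-\dim E_k^-$. To see this, take a Hermitian operator $\Theta$ that commutes with $\Lambda$ and has simple eigenvalues $\theta_l$. Project $i\Theta z$ to $\mathcal Q$. The resulting section vanishes exactly at the eigenlines of $\Theta$, where its derivative is the invertible complex map $i(\Theta-\theta_l)$. The orientation of $\mathcal Q$ is the complex one at lines in $E_k^+$, and the opposite one at lines in $E_k^-$.

The same computation applies to each nonzero $E_\psi$. Hence the bundle $\mathcal Q_\psi\to\mathbb P(E_\psi)$ has Euler number zero whenever $\psi$ extends $\varphi^k$.

We claim that $\mathcal Q$ has a smooth equivariant section with no zeros on $\mathbb P(E_{\varphi^k})$. Each line in $E_{\varphi^k}$ has a stabilizer $H_2$, which acts on it by a character $\psi$ extending $\varphi^k$. We treat these pairs $(H_2,\psi)$, together with their conjugates, in order of decreasing $|H_2|$.

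Over $\mathbb P(E_\psi)$, an equivariant section takes values in $\mathcal Q_\psi$. By induction, its zeros there lie in the set $\mathbb P'$ of lines with stabilizer exactly $H_2$. This set is the complement of finitely many proper complex projective subspaces, so it is connected. The normalizer of $(H_2,\psi)$, taken modulo $H_2$, acts freely on it and preserves all orientations.

Perturb the section so that its zeros are nondegenerate. Their signed count in the connected quotient of $\mathbb P'$ is zero. They can therefore be cancelled in pairs by a compactly supported change. Extend this change equivariantly, away from the strata already treated. This proves the claim.

Regard the section as an $H\times S^1$-equivariant map $s$ from the unit sphere to $E$. Put $\mu_k(z)=e^{-1/|z|^2}s(z/|z|)$ and $\mu_k(0)=0$. Then $\mu_k$ is smooth, flat at zero, and
$$\mu_k(z)\notin\mathbb R\,iz+\mathbb R\Lambda z\qquad\text{for }0\ne z\in E_{\varphi^k}.\tag{14}$$

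*(b) The system.* Choose a representation $V$ and a point $\bar x$ with isotropy $H$ such that
$$S=(\mathfrak g\bar x)^\perp=S'\oplus\bigoplus_k(E_k^+\oplus E_k^-)$$
as a real $H$-representation. On $S$, consider
$$\dot z'=-z',\qquad\dot z_k=(ik\beta_o+\alpha\Lambda)z_k+\mu_k(z_k).\tag{15}$$
On a tubular neighborhood of $G\bar x$, there is an equivariant vector field whose trajectories are $\gamma e^{t\xi}(\bar x+z(t))$, with $z$ solving (15). Extend it to $V$ by an invariant cutoff. It has property (i).

Take a solution $(\alpha,p,g,x')$ in $V^K$ close to $c[\varphi,\beta_o]$. Write $x'(0)=e^\eta(\bar x+z(0))$ with $\eta$ and $z(0)$ small. By uniqueness, both are fixed by $K$. Represent $g$ by an element close to $e^{p_o\xi}h$. Then $e^{-p\xi}e^{-\eta}ge^\eta$ maps one point of the slice to another, so it lies in the finite group $H$. It is close to $h$, so it equals $h$. Hence $z(t+p)=hz(t)$, and $z$ has period $mp=:2\pi/\beta$.

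The function $y=z_k(\cdot+s)-e^{ik\beta s}z_k$ is a difference of two small solutions of (15), and its $k$-th Fourier coefficient vanishes. Parseval's identity gives
$$\beta\|y\|_{L^2}\le\|\dot y-ik\beta y\|_{L^2}\le\big(k|\beta-\beta_o|+|\alpha|+o(1)\big)\|y\|_{L^2}.$$
So $y=0$ for every $s$. Thus $z_k(t)=e^{ik\beta t}z_k(0)$ with $z_k(0)\in E_{\varphi^k}$. By (14) and (15), $z_k=0$. Clearly $z'=0$ as well, so the solution is trivial. ∎

## 4. A Ring of Passively Mode-Locked Lasers

In this section, letters have their meaning from the laser model of [1]. For $j\in\mathbb Z_N$, the $D_N\times S^1$-equivariant equations are
$$\begin{aligned}
\dot g_j&=\alpha-\gamma_gg_j-E_g^{-1}e^{-q_j}(e^{g_j}-1)|a_j|^2,\\
\dot q_j&=q_0-\gamma_qq_j-E_q^{-1}(1-e^{-q_j})|a_j|^2,\\
\dot a_j&=-\gamma a_j+\gamma\sqrt\kappa\,\Big(e^{\frac{(1-i\eta_g)g_j-(1-i\eta_q)q_j}2}a_j\Big)(t-T)+\eta e^{i\psi}(a_{j-1}+a_{j+1}).
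\end{aligned}$$
The constants $\gamma,\gamma_g,\gamma_q,E_g,E_q,q_0,\kappa$ are positive.

**Proposition 4.1.** *Suppose $2|\eta|<\gamma(1-\sqrt\kappa)$. Then every relative periodic solution has $\alpha>0$. Every branch given by Theorem 3.4(i) either contains a second orbit of trivial solutions or has $\alpha+p$ unbounded.*

*Proof.* For a bounded solution, the first two equations give $0\le q_j\le q_0/\gamma_q$ and place $g_j$ between $0$ and $\alpha/\gamma_g$. Let $\mathsf A$ and $\mathsf B$ be the means of the $p$-periodic functions $\sum|a_j|^2$ and $\sum e^{g_j-q_j}|a_j|^2$. For a relative periodic solution $\mathsf A>0$, since otherwise the solution is constant.

Averaging $\frac d{dt}\sum|a_j|^2$ and applying the Cauchy–Schwarz inequality gives
$$(\gamma-2|\eta|)\,\mathsf A\le\gamma\sqrt{\kappa\mathsf A\mathsf B}.$$
Thus $\mathsf B\ge\varrho\mathsf A$, where $\varrho=(\gamma-2|\eta|)^2/(\gamma^2\kappa)>1$. If $\alpha\le0$, then $\mathsf B\le\mathsf A$, which is impossible.

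For $\alpha>0$, averaging the sum of the first equations gives $\mathsf B-\mathsf A\le NE_g\alpha$. So $\mathsf A$, $\mathsf B$ and the mean of $\big|\frac d{dt}\sum|a_j|^2\big|$ are all at most $\mathrm{const}\cdot\alpha$. Hence
$$\sum|a_j(t)|^2\le\mathrm{const}\cdot\alpha(1+p).$$
The amplitude is therefore bounded whenever $\alpha+p$ is, and Theorem 3.3 gives the result. ∎

The values $\gamma=15$, $\eta=2$, $\kappa=\sqrt{0.2}$ used in [1] satisfy the hypothesis. So the proposition applies to the Hopf points listed there, subject to the crossing numbers that were computed numerically in that paper.
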